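# Character degrees, defect groups and the sharpness of Taketa's bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Navarro asked whether the number of character degrees in a block bounds the derived length of its defect groups. For $p$-groups this is Taketa's theorem, and the true bound is expected to be logarithmic. We show that the orbit-method form of Taketa's inequality, which holds over every field, is attained for every derived length over suitable imperfect fields. We also construct finite $p$-groups with at most $k$ character degrees and derived length greater than $1.72\log_2k-2$.

## 1. Introduction

Let $B$ be a $p$-block of a finite group with defect group $D$. We write $\operatorname{cd}(B)$ and $\operatorname{ht}(B)$ for the sets of degrees and of heights of its irreducible characters, and $\operatorname{dl}(D)$ for the derived length of $D$.

**Question A** (Navarro). Does $\operatorname{dl}(D)\le|\operatorname{cd}(B)|$ always hold?

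Giannelli, Martínez and Schaeffer Fry [GMS] answered this affirmatively for principal blocks with at most three degrees. They also treated symmetric and alternating groups, and general linear groups in defining characteristic.

Behind Question A lies the problem of the true rate of growth. A $p$-group $P$ has a single block, and for it the question is Taketa's theorem $\operatorname{dl}(P)\le|\operatorname{cd}(P)|$ (see [Is, Theorem 5.12]). This is believed to be far from the truth. For solvable groups, Keller [Ke] bounded $\operatorname{dl}(G/\mathbf F(G))$ logarithmically in $|\operatorname{cd}(G)|$. Moretó conjectures that $\operatorname{dl}(D)$ is logarithmically bounded in terms of $|\operatorname{ht}(B)|$ (see [Mo, Section 4]). For $p$-groups, however, no general sublinear bound appears to be known. The best examples known to us, such as the groups of small order and large derived length in [ENS], give $\operatorname{dl}(P)\ge\log_2|\operatorname{cd}(P)|+O(1)$.

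For $p$-groups of exponent $p$ and class less than $p$, the orbit method turns this into linear algebra. Let $L$ be a finite-dimensional nilpotent Lie algebra over a field. For $f\in L^*$, let $d(f)$ be half the rank of the alternating form $(x,y)\mapsto f([x,y])$, and put
$$\Delta(L)=\{d(f)\mid f\in L^*\}.$$
Over $\mathbb F_p$, the character degrees of the corresponding group are the numbers $p^{d}$ with $d\in\Delta(L)$. Taketa's argument gives $\operatorname{dl}(L)\le|\Delta(L)|$ over every field (Lemma 2.2). Our first result shows that this inequality is optimal for every derived length.

**Theorem B.** *Let $p$ be an odd prime and $n\ge1$. Over the field $\mathbb F_p(t_1,\dots,t_n)$ there is a finite-dimensional nilpotent Lie algebra $L$ with*
$$\operatorname{dl}(L)=|\Delta(L)|=n.$$

Hence no argument about nilpotent Lie algebras that is valid over all fields can prove the expected logarithmic bound. It cannot even improve Taketa's bound by one. In Section 5 we show that the mechanism behind Theorem B fails over perfect fields.

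For finite groups, a different construction gives a power saving in the number of degrees over the examples mentioned above. Let $\phi_m$ denote the Fibonacci numbers, with $\phi_0=0$ and $\phi_1=1$.

**Theorem C.** *Let $a,g\ge1$. For every sufficiently large prime $p$ there is a finite $p$-group $P$ with*
$$\operatorname{dl}(P)=a+g\qquad\text{and}\qquad|\operatorname{cd}(P)|\le2^a+\phi_{2g-2}.$$
*In particular, for every $k\ge4$ and every sufficiently large $p$, some $p$-group has at most $k$ character degrees and derived length greater than $1.72\log_2k-2$.*

Thus, in any bound $\operatorname{dl}(D)\le C\log_2|\operatorname{cd}(B)|+C'$ or $\operatorname{dl}(D)\le C\log_2|\operatorname{ht}(B)|+C'$ valid for all primes, we must have $C>1.72$.

These results fall short of settling Question A or the logarithmic conjecture for finite $p$-groups. What they limit is the form that a logarithmic bound can take and the methods that can prove it.

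## 2. Reduction to Lie algebras

All Lie algebras are finite-dimensional. We write $L^{(0)}=L$ and $L^{(j+1)}=[L^{(j)},L^{(j)}]$.

### 2.1. The orbit method

Let $L$ be a nilpotent Lie algebra over $\mathbb F_p$ of class less than $p$. The Baker–Campbell–Hausdorff formula makes $L$ into a $p$-group $P$ with $\operatorname{dl}(P)=\operatorname{dl}(L)$. This is the Lazard correspondence [Kh, Chapter 10]. By the orbit method [Ka], [Go], the irreducible characters of $P$ correspond to the coadjoint orbits, and the orbit of $f$ gives a character of degree $p^{d(f)}$. Therefore
$$|\operatorname{cd}(P)|=|\Delta(L)|.\tag{2.1}$$

### 2.2. Auxiliary lemmas

The first lemma is the linear form of Clifford's theorem.

**Lemma 2.1.** *Let $L=V\rtimes K$, where $V$ is an abelian ideal. Let $f\in L^*$, let $\lambda=f|_V$, and let $K_\lambda=\{x\in K\mid\lambda([x,V])=0\}$. Then*
$$d(f)=\dim K/K_\lambda+d(f|_{K_\lambda}).$$

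*Proof.* For the form attached to $f$, the subspace $V$ is isotropic and $V^\perp=V+K_\lambda$. Hence the rank of the form is $2\dim K/K_\lambda$ plus the rank of its restriction to $V^\perp$. The radical of that restriction contains $V$. ∎

The second is Taketa's argument.

**Lemma 2.2.** *If $L$ is a nilpotent Lie algebra over any field, then $\operatorname{dl}(L)\le|\Delta(L)|$.*

*Proof.* Let $0=d_0<d_1<\cdots$ be the elements of $\Delta(L)$. We show by induction on $j$ that every $f$ with $d(f)=d_j$ vanishes on $L^{(j+1)}$. This is clear for $j=0$, so let $j\ge1$.

There is a subalgebra $H$ of codimension $d_j$ with $f([H,H])=0$. Following Vergne, one may take the sum of the radicals of the restrictions of the form to the terms of a complete flag of ideals.

Since $L$ is nilpotent, some $x\notin H$ normalizes $H$. If $f'\in L^*$ vanishes on $H$, then $H+\langle x\rangle$ is isotropic for $f'$, so $d(f')<d_j$. By induction, $f'$ vanishes on $L^{(j)}$. As this holds for all such $f'$, we get $L^{(j)}\subseteq H$, and so $f(L^{(j+1)})=0$. ∎

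## 3. Imperfect fields

In this section we prove Theorem B. We build an iterated semidirect product of abelian layers in which the stabilizer of every functional on a layer belongs to one fixed chain of ideals.

### 3.1. Notation and preliminaries

Let $p$ be odd, let $E_0=\mathbb F_p(t_1,\dots,t_n)$, and let
$$E_j=E_0(x_1,\dots,x_j),\qquad x_i^p=t_i.$$
The monomials in $x_1,\dots,x_j$ with all exponents less than $p$ form an $E_0$-basis of the field $E_j$. All coefficients below refer to these monomials.

Let $\partial_i=\partial/\partial x_i$, an $E_0$-linear derivation of $E_n$. Put
$$D_n=\partial_n,\qquad D_i=\partial_i+x_i^{p-1}D_{i+1}\quad(i<n).$$
These are given by the same formulas as the familiar regular nilpotent elements of the Jacobson–Witt algebras [Pr]. Here they act on a field rather than on a truncated polynomial ring.

The derivation $D_j$ annihilates $E_{j-1}$. For $i<j$ it commutes with $\partial_i$ and with multiplication by $x_i$. Downward induction on $i$ then shows that all the $D_i$ commute.

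Put $M_1=E_0$. For $j\ge2$, let $M_j\subseteq E_{j-1}$ be the span of the monomials in which the exponent of $x_{j-1}$ is at most $p-2$. Define
$$L_{i,j}=\bigoplus_{m=i}^jM_mD_m,\qquad A_i=L_{i,n},\qquad L=A_1,$$
where empty sums are zero. Every element of $A_i$ has the form
$$\sum_{m\ge i}u_m\partial_m,\qquad u_m\in E_{m-1}.\tag{3.1}$$

A derivation of the form (3.1) is $E_{i-1}$-linear and preserves every $E_j$ and every $M_j$. Moreover,
$$[uD_i,vD_j]=uD_i(v)D_j\qquad(i\le j,\ u\in M_i,\ v\in M_j).$$
Hence $L$ is a Lie algebra over $E_0$, each $M_jD_j$ is abelian, and
$$L_{i,j+1}\cong M_{j+1}\rtimes L_{i,j}.$$

Order the monomials lexicographically, comparing the exponent of $x_n$ first. By (3.1), $L$ acts on $E_n$ by strictly triangular matrices. So $L$ is nilpotent.

### 3.2. Kernels and images

**Lemma 3.1.** *Let $x\in A_i\setminus A_{i+1}$ and $i\le j\le n$. Then the kernel of $x$ on $E_j$ is $E_{i-1}$.*

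*Proof.* Write $x=uD_i+\sum_{m>i}v_mD_m$, with $0\ne u\in M_i$ and $v_m\in M_m$. On $E_i$ the derivation $x$ acts as $u\partial_i$, which settles the case $j=i$. Let $j>i$ and argue by induction.

Let $\pi\colon E_{j-1}\to E_{i-1}$ be the $E_{i-1}$-linear map that takes the coefficient of $(x_i\cdots x_{j-1})^{p-1}$. The image of a term $u_m\partial_m$ of (3.1) involves no monomial containing $x_m^{p-1}$. Hence
$$\pi(xE_{j-1})=0.$$
On the other hand,
$$x(x_j)=u(x_i\cdots x_{j-1})^{p-1}+\sum_{i<m\le j}v_m(x_m\cdots x_{j-1})^{p-1}.$$
No $v_m$ involves $x_{m-1}^{p-1}$, so $\pi(x(x_j))=u$.

Suppose that $x$ annihilates $w=\sum_{s=0}^rw_sx_j^s$, where $w_s\in E_{j-1}$, $w_r\neq0$ and $1\le r<p$. The coefficient of $x_j^r$ in $x(w)$ gives $x(w_r)=0$. So $w_r\in E_{i-1}$ by induction. The coefficient of $x_j^{r-1}$ gives
$$x(w_{r-1})+rw_r\,x(x_j)=0.$$
Applying $\pi$ yields $rw_ru=0$, which is impossible in a field. Thus the kernel lies in $E_{j-1}$, and induction completes the proof. ∎

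**Lemma 3.2.** *Let $x\in A_i\setminus A_{i+1}$ and $i\le j<n$. Then $xM_{j+1}=A_iM_{j+1}$.*

*Proof.* The space $M_{j+1}$ is a vector space over $E_{i-1}$ containing $1$. By Lemma 3.1, $x$ has a one-dimensional kernel on it. So $xM_{j+1}$ is an $E_{i-1}$-hyperplane.

Let $H\subseteq M_{j+1}$ be the hyperplane on which the coefficient of
$$(x_i\cdots x_{j-1})^{p-1}x_j^{p-2}$$
vanishes. Consider a term $u_m\partial_m$ of (3.1) acting on $M_{j+1}$. If $i\le m<j$, its image involves no $x_m^{p-1}$. If $m=j$, its image has degree at most $p-3$ in $x_j$. If $m>j$, it acts as zero. Therefore $xM_{j+1}\subseteq A_iM_{j+1}\subseteq H$, and equality holds throughout. ∎

### 3.3. Proof of Theorem B

Let $\lambda\in M_{j+1}^*$ and $x\in L_{m,j}\setminus L_{m+1,j}$. By Lemma 3.2, $x$ annihilates $\lambda$ if and only if all of $L_{m,j}$ does. So the stabilizer of $\lambda$ in $L_{i,j}$ is $L_{m,j}$ for some $m$ with $i\le m\le j+1$. Lemma 2.1 and induction on $j$ now give
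$$\Delta(L_{i,j})\subseteq\{\dim L_{i,m}\mid i-1\le m\le j-1\}\qquad(i\le j).$$
In particular, $|\Delta(L)|\le n$.

It remains to bound the derived length from below. Put $M_j^{(r)}=L^{(r)}\cap M_jD_j$. We claim that
$$\dim M_j^{(r)}\ge\dim M_j-\frac{p^r-1}{p-1}\qquad(0\le r<j\le n),\tag{3.2}$$
where dimensions are taken over $E_0$. The right-hand side is positive. Indeed, for $r\ge1$ we have $\dim M_j\ge(p-1)p^{r-1}$, and $(p-1)^2>p$.

The claim is trivial for $r=0$. Assume it for $r-1$, and choose $0\ne x\in M_r^{(r-1)}$. For $j>r$, the map $\operatorname{ad}x$ sends $M_j^{(r-1)}$ into $M_j^{(r)}$. By Lemma 3.1, its kernel has dimension at most $p^{r-1}$. This proves (3.2).

Hence $L^{(n-1)}\ne0$. By Lemma 2.2, we conclude that $n\le\operatorname{dl}(L)\le|\Delta(L)|\le n$. ∎

## 4. Finite $p$-groups

We now work over $\mathbb F_p$. We place a graded algebra $J$ below a small algebra $Q$. Their derived lengths will add, and so will their contributions to $|\Delta|$. Extending by a module made from the enveloping algebra is in the spirit of the Magnus embedding. What matters here is the way in which that module is truncated.

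### 4.1. Notation and preliminaries

Fix $a\ge1$, put $\ell=2^a-1$, and assume that $p>\ell$. Let $Q$ have basis $e_1,\dots,e_\ell$, with
$$[e_i,e_j]=(j-i)e_{i+j},$$
where $e_m=0$ for $m>\ell$. Then $Q^{(r)}$ is spanned by the $e_i$ with $i\ge2^{r+1}-1$, so $\operatorname{dl}(Q)=a$. We grade $Q$ and its enveloping algebra $U(Q)$ by giving $e_i$ *weight* $i$.

Let $J=J_1\oplus\dots\oplus J_c$ be a graded Lie algebra on which $Q$ acts nilpotently by derivations preserving each $J_m$. We allow $J=0$ and $c=0$. Write $J_{>m}=\bigoplus_{i>m}J_i$ and $L=J\rtimes Q$. Let $U(J)_m$ be the component of *degree* $m$ of $U(J)$.

By the Poincaré–Birkhoff–Witt theorem, the enveloping algebras are domains and $U(L)=U(J)\otimes U(Q)$. The left action of $y\in J$ and $x\in Q$ is
$$y(u\otimes v)=yu\otimes v,\qquad x(u\otimes v)=x(u)\otimes v+u\otimes xv.$$

Fix $N\ge0$, and put
$$\mu=\sum_{m\le N}\dim U(J)_m,\qquad T=(\mu+a)\ell.$$
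Let $X_i$ be the sum of the weight spaces of $U(Q)$ with weights in the interval $[iT,(i+1)T)$. We say that $U(J)_m\otimes X_i$ has *level* $m+i$.

The components of level greater than $N$ span a left ideal of $U(L)$. Let $W$ be the quotient by this left ideal. It is a finite-dimensional module on which $L$ acts nilpotently. It is graded by degree,
$$W=\bigoplus_{m=0}^NW_m,$$
where $W_m$ is $U(J)_m\otimes U(Q)$ modulo the weights at least $(N-m+1)T$. The action of $Q$ preserves each $W_m$.

### 4.2. Stabilizers

**Lemma 4.1.** *Let $0\ne w\in W$, and let $s$ be the smallest level at which $w$ has a nonzero component.*

1. *If $s=N$, then $J$ annihilates $w$.*
2. *If $s<N$, then the annihilator of $w$ in $L$ is $J_{>N-s}$.*

*Proof.* The space $J_m$ raises levels by $m$, so $J_{>N-s}$ annihilates $w$. This gives (1).

Suppose that $y\in J$ has lowest nonzero component $y_m$, with $m\le N-s$. The component of $yw$ of level $s+m$ is $y_m$ times the component of $w$ of level $s$. It is nonzero because $U(J)$ is a domain. So the annihilator of $w$ in $J$ is exactly $J_{>N-s}$.

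Now let $s<N$, and suppose that $(x+y)w=0$ with $0\ne x\in Q$ and $y\in J$. Write $w=\sum w_m$ with $w_m\in W_m$. Take the least $m$ for which $w_m$ has a nonzero component of level less than $N$. Each $w_{m'}$ with $m'<m$ lies in level $N$, and so is annihilated by $J$. Taking the component of degree $m$ in $(x+y)w=0$ therefore gives
$$xw_m=0.$$

On $W_m$ we have $x=x'+x''$, where $x'$ acts on the first tensor factor and $x''$ is left multiplication by $x$ on the second. These operators commute, and $(x')^\mu=0$. From $x''w_m=-x'w_m$ we obtain
$$(x'')^\mu w_m=0.$$

Let $\omega$ be the lowest weight occurring in $w_m$, and let $i\le\ell$ be the lowest weight occurring in $x$. By the choice of $m$, we have $\omega<(N-m)T$. Hence
$$\omega+\mu i<(N-m+1)T.$$
Since $U(Q)$ is a domain, $(x'')^\mu w_m$ has a nonzero component of weight $\omega+\mu i$, and this component survives in $W_m$. This contradiction proves (2). ∎

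Let $V=W^*$, and give $W_m^*$ the degree $c+1+N-m$. Then
$$J^+=V\rtimes J$$
is a graded Lie algebra with degrees in $\{1,\dots,c+N+1\}$, and $Q$ acts on it nilpotently and preserves degrees.

We call $J$ *good* if the following two conditions hold.

- **(G1)** For every subalgebra $R\subseteq Q$,
$$\Delta(J\rtimes R)\subseteq\{0,1,\dots,\dim R\}\cup\{\dim R+\dim J/J_{>m}\mid1\le m\le c\}.$$
- **(G2)** For every $r\ge0$,
$$\Delta(J_{>r})\subseteq\{\dim J_{>r}/J_{>m}\mid m\ge r\}.$$

The zero algebra is good.

**Proposition 4.2.** *If $J$ is good, then so is $J^+$, and*
$$|\Delta(J^+\rtimes Q)|\le\ell+1+c.$$

*Proof.* We apply Lemma 2.1 to $J^+\rtimes R=V\rtimes(J\rtimes R)$. Let $f$ be a functional, and put $w=f|_V\in W$.

Suppose first that $J$ annihilates $w$. Then the stabilizer of $w$ is $J\rtimes R_w$, and
$$d(f)\in\dim R/R_w+\Delta(J\rtimes R_w).$$
By (G1) for $R_w$, this number lies in the set displayed in (G1) for $R$.

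Otherwise, by Lemma 4.1, the stabilizer is $J_{>r}$ for some $r\ge1$. Then (G2) gives
$$d(f)=\dim R+\dim J/J_{>r}+\dim J_{>r}/J_{>m}=\dim R+\dim J/J_{>m}$$
for some $m\ge r$. This number lies in the same set.

Taking $R=Q$ gives the asserted bound. Since $J^+/J^+_{>m}\cong J/J_{>m}$ for $m\le c$, we also obtain (G1) for $J^+$.

For (G2), note that $J^+_{>r}$ is abelian if $r\ge c$. If $r<c$, then $J^+_{>r}=V\rtimes J_{>r}$. By Lemma 4.1, the stabilizer in $J_{>r}$ of any element of $W$ is $J_{>r'}$ for some $r'$ with $r\le r'\le c$. Lemma 2.1 and (G2) for $J$ then show that each element of $\Delta(J^+_{>r})$ equals $\dim J_{>r}/J_{>m}$ for some $m$ with $r\le m\le c$. This is $\dim J^+_{>r}/J^+_{>m}$, as required. ∎

### 4.3. Proof of Theorem C

We construct good algebras $J(g)$ by induction on $g\ge0$, starting with $J(0)=0$. The degrees of $J(g)$ will be at most $c_g=\phi_{2g}$. The algebra $L(g)=J(g)\rtimes Q$ will contain nonzero elements
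$$z_j\in L(g)^{(j)}\qquad(0\le j<a+g),$$
where $z_0,\dots,z_{a-1}$ lie in $Q$, and $z_{a+i-1}\in J(g)$ is homogeneous of degree $c_i$ for $1\le i\le g$. For $g=0$ these elements exist because $\operatorname{dl}(Q)=a$.

Given $J(g)$, apply the construction of Sections 4.1 and 4.2 with
$$N=c_1+\dots+c_g,$$
and put $J(g+1)=J(g)^+$. This algebra is good by Proposition 4.2. Its degrees are at most
$$c_g+1+N=\phi_{2g}+\phi_{2g+1}=c_{g+1}.$$

The product $z_0z_1\cdots z_{a+g-1}$ is nonzero in the domain $U(L(g))$. It is homogeneous of degree $N$, and it involves only weights at most $a\ell<T$. Its image in $W_N$ is therefore nonzero. Choose $v\in W_N^*\subseteq V$ not vanishing on this image, and set
$$z_{a+g}=[z_{a+g-1},[\dots,[z_1,[z_0,v]]\dots]].$$
Evaluating at $1\in W$ shows that $z_{a+g}\ne0$. This element lies in $L(g+1)^{(a+g)}$ and has degree $c_g+1+N=c_{g+1}$. The induction is complete.

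Each step extends the previous algebra by an abelian ideal, so $\operatorname{dl}(L(g))=a+g$. For $g\ge1$, Proposition 4.2 gives
$$|\Delta(L(g))|\le\ell+1+c_{g-1}=2^a+\phi_{2g-2}.$$
The algebra $L(g)$ is nilpotent, and its dimension depends only on $a$ and $g$. If $p>\dim L(g)$, the corresponding $p$-group has the required properties by (2.1).

For the last assertion, let $\tau=(1+\sqrt5)/2$ and take
$$a=\lfloor\log_2k\rfloor-1,\qquad g=1+\left\lfloor\frac{\log_2k}{2\log_2\tau}\right\rfloor.$$
Then $2^a\le k/2$ and $\phi_{2g-2}\le\tau^{2g-2}/\sqrt5\le k/2$. Finally,
$$a+g>\left(1+\frac1{2\log_2\tau}\right)\log_2k-2,\qquad 1+\frac1{2\log_2\tau}=1.7202\ldots\qquad∎$$

## 5. More on Question A

### 5.1. Perfect fields

A version of Theorem B for finite $p$-groups would refute the logarithmic conjectures. We show that the construction of Section 3 cannot be carried out over a finite field.

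A *regular tower of length $n$* is a nilpotent Lie algebra $M_1\oplus\dots\oplus M_n$, with nonzero abelian subalgebras $M_i$, such that the following hold for all $i<j$:

- $[M_i,M_j]\subseteq M_j$;
- for $0\ne x\in M_i$, the map $\operatorname{ad}x$ on $M_j$ is nonzero, and its kernel and image do not depend on $x$.

By Lemmas 3.1 and 3.2, the algebra of Section 3 is a regular tower of length $n$.

**Proposition 5.1.** *Over a perfect field, a regular tower has length at most $3$.*

*Proof.* Suppose that the length is at least $4$. We write the adjoint action by juxtaposition. Choose $0\ne b\in M_1$. By nilpotency there is $0\ne x_0\in M_2$ with $[b,x_0]=0$. Put
$$S=x_0M_3\cap\ker(x_0|_{M_3}).$$
This space is nonzero, since $x_0$ acts on $M_3$ as a nonzero nilpotent map.

For $x\in M_2$, define $\rho_x\in\operatorname{End}(S)$ by $\rho_x(x_0m)=xm$. This makes sense because $M_2$ is abelian and its nonzero elements have a common kernel and a common image on $M_3$. For the same reason, $\rho_x$ is injective when $x\ne0$. Let $R$ be the unital algebra generated by the maps $\rho_x$. We claim that $R$ is a division algebra.

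Let $Y$ be the quotient of $M_4$ by the common kernel of the elements of $M_3$, and let $Y'=[M_3,M_4]$. Each nonzero $m\in M_3$ induces a linear isomorphism $\psi(m)\colon Y\to Y'$. For $0\neq s\in S$, the map $\psi(s)$ is an isomorphism of $M_2$-modules, because $M_2$ annihilates $s$. It therefore restricts to an isomorphism $K\to K'$ between the subspaces of $Y$ and $Y'$ annihilated by $M_2$. These subspaces are nonzero. Moreover, $K'$ is the kernel on $Y'$ of every nonzero element of $M_2$.

For $s=x_0m\in S$, $x\in M_2$ and $y\in K$, the Jacobi identity gives
$$\psi(\rho_xs)y=x\bigl(\psi(m)y\bigr).$$
Taking $x=x_0$ shows that $K'\subseteq x_0Y'$. So we may define $\rho'_x\in\operatorname{End}(K')$ by $\rho'_x(x_0y')=xy'$, and then
$$\psi(\rho_xs)|_K=\rho'_x\,\psi(s)|_K.$$

Let $r$ be a noncommutative polynomial in the $\rho_x$, and let $r'$ be the same polynomial in the $\rho'_x$. It follows that $\psi(rs)|_K=r'\psi(s)|_K$. For $s\ne0$, we deduce that $rs=0$ if and only if $r'=0$. This condition does not depend on $s$. Thus every nonzero element of $R$ is injective on $S$, which proves the claim.

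The element $b$ acts nilpotently on $S$, and $[b,\rho_x]=\rho_{[b,x]}$. So $b$ induces a nilpotent derivation of $R$. Since the ground field is perfect, this derivation vanishes on the centre of $R$, and it is therefore inner. Every element of $R$ generates a separable field extension, so inner derivations of $R$ are semisimple. Hence the derivation is zero.

Thus $\rho_{[b,x]}=0$ for all $x\in M_2$, and so $[b,M_2]=0$. This contradicts the definition of a regular tower. ∎

### 5.2. Related questions

Proposition 5.1 concerns only regular towers. It gives no upper bound for arbitrary $p$-groups. Together with Theorem B, however, it suggests that a proof of the logarithmic conjecture should exploit the absence of inseparable field extensions.

On the side of lower bounds, we do not know whether the ratio $\operatorname{dl}(P)/\log_2|\operatorname{cd}(P)|$ can tend to a limit of $2$ or more along a sequence of $p$-groups of unbounded derived length. We also do not know whether Theorem C holds with $p$ fixed.
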